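\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\off}{\mathrel{\triangleright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof of the Axiomatization of\\
Existentially Closed Brouwerian Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carai and Ghilardi proved that two density axioms and one splitting axiom
describe the model completion of the theory of Brouwerian semilattices. We give
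a short proof of their theorem. Its main step is a separation lemma, obtained
from the splitting axiom by induction on the size of two finite sets. Local
finiteness is the only algebraic result we quote, and amalgamation follows as a
corollary.
\end{abstract}

\section{Introduction}

Several varieties arising from propositional logic have a model completion,
Heyting algebras being the best known example~\cite{GZ97}. Explicit axioms are
harder to obtain. Albert and Burris~\cite{AB86} found finitely many for posets
and for semilattices, and Darni\`ere and Junker~\cite{DJ18} introduced density
and splitting axioms for the locally finite amalgamable varieties of Heyting
algebras. Carai and Ghilardi~\cite{CG17} adapted the latter approach to
Brouwerian semilattices, the algebras of intuitionistic conjunction and
implication~\cite{Nem65}. Here one lattice operation is missing, so the
splitting axiom cannot prescribe the overlap of the two pieces it produces, and
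their proof is long as a result. The purpose of this paper is to show that this
obstacle can be removed in a few lines, and to give a complete short proof of
their theorem.

\subsection{Statement of the main result}

A \emph{Brouwerian semilattice} is a meet-semilattice with top element $1$ and
an operation $\to$ such that $c\le a\to b$ iff $c\wedge a\le b$. These
structures form a variety in the language $\{1,\wedge,\to\}$. Write $a\ll b$
when $a\le b$ and $b\to a=a$. The axioms of~\cite{CG17} are the following.

\medskip
\noindent\textbf{[Density 1]} Given $c$, some $b\ne1$ satisfies $b\ll c$.

\medskip
\noindent\textbf{[Density 2]} If $1\ne a_i\ll c$ and $d\to a_i=a_i$ for
$i=1,2$, then some $b\ne1$ satisfies
\[
a_1\ll b,\qquad a_2\ll b,\qquad b\ll c,\qquad d\to b=b .
\]
\noindent\textbf{[Splitting]} If $1\ne a\ll b_1\wedge b_2$, then some
$a_1,a_2\ne1$ satisfy, whenever $\{i,j\}=\{1,2\}$,
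\[
a_i\le b_i,\qquad a_j\to a=a_i,\qquad a_j\to b_i=b_j\to b_i .
\]

\begin{theorem}[Carai and Ghilardi]\label{thm:main}
Adding Density 1, Density 2 and Splitting to the theory of Brouwerian
semilattices yields its model completion. A Brouwerian semilattice is
existentially closed if and only if it satisfies these three axioms.
\end{theorem}

We keep the plan of~\cite{DJ18,CG17}: show that the axioms can be witnessed in
finite extensions, and that a model of the axioms realizes both kinds of minimal
extension of its finite subalgebras. The constructions for the first task
(Lemmas~\ref{lem:extS} and~\ref{lem:extD}) are, up to small changes, those
of~\cite{CG17}. The idea of splitting repeatedly and regrouping the pieces also
comes from there, as does the use of all three axioms to add a single
join-irreducible.

The difference lies in the hardest step, \cite[Theorem~4.6]{CG17}.\footnote{All
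numbered references and comparisons are to the preprint of February 2017. We
have not compared the text of the journal version.} That proof is an induction
on lengths of chains of join-irreducibles. Each splitting generates a new
subalgebra whose join-irreducibles must be determined, which takes three
preparatory lemmas and six claims. We use Lemma~\ref{lem:sep} instead. It
mentions neither subalgebras nor join-irreducibles, and its hypotheses pass from
an element to its pieces. It therefore yields to the familiar argument that
extends separation of two points to separation of two finite sets. Moreover, we
need neither K\"ohler's duality for morphisms~\cite{Koh81}, nor the
classification of extensions by signatures, nor a prior proof of amalgamation.
(The last economy is already made in~\cite{DJ18} for Heyting algebras.)

Section~\ref{sec:prelim} collects the rules of calculation.
Section~\ref{sec:min} describes minimal extensions in a single lemma.
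Section~\ref{sec:axioms} treats Splitting, then Density, and proves
Theorem~\ref{thm:main}. Section~\ref{sec:prop} draws some consequences.

\section{Preliminary Background}\label{sec:prelim}

As in~\cite{DJ18,CG17}, we reverse the order from now on. A
\emph{co-Brouwerian semilattice} (CBS) is a join-semilattice with least element
$0$ and an operation $-$ such that
\[
a-b\le c\quad\text{iff}\quad a\le b\vee c .
\]
It follows at once that $a-b$ is increasing in $a$ and decreasing in $b$, that
$a-b\le a=a-0$, that $a-b=0$ iff $a\le b$, and that
\[
(a\vee b)-c=(a-c)\vee(b-c),\qquad a-(b\vee c)=(a-b)-c=(a-c)-b .
\]
The \emph{part of $a$ inside $b$} is $a|b=a-(a-b)$. It lies below both $a$ and
$b$, and
\begin{equation}\label{eq:part}
a=(a|b)\vee(a-b),\qquad a-(a|b)=a-b .
\end{equation}
For the second equation, $\ge$ holds because $a|b\le b$, and $\le$ follows from
the first equation.

\begin{definition}
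We write
\begin{itemize}[nosep]
\item $a\off b$ if $a-b=a$;
\item $b\ll a$ if $b\le a$ and $a\off b$;
\item $a=a_1\oplus a_2$ if $a_1,a_2\ne0$, $a-a_1=a_2$ and $a-a_2=a_1$.
\end{itemize}
\end{definition}

For closed subsets of a space, $a\off b$ says that $a\cap b$ is nowhere dense in
$a$. The relation is not transitive, and $a\off b\off c$ only abbreviates
``$a\off b$ and $b\off c$''. We always have $a\off0\off a$ and $(a-b)\off b$.
The identities above give three rules, which we often use tacitly.
\begin{enumerate}[label=(R\arabic*)]
\item If $a\off b$ and $b'\le b$, then $a\off b'$.
\item If $a\off b$, then $(a-c)\off b$ for every $c$.
\item If $a_i\off b_j$ for all $i,j$ in finite index sets, then
$\bigvee_i a_i\off\bigvee_j b_j$.
\end{enumerate}
For nonzero $a_1,a_2$, the condition $a=a_1\oplus a_2$ is equivalent to
$a=a_1\vee a_2$ together with $a_1\off a_2\off a_1$. When it holds and
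$\{i,j\}=\{1,2\}$, we have two more rules.
\begin{enumerate}[label=(R\arabic*),resume]
\item Each of the relations $a\le x$, $a\off x$, $x\off a$ remains true when $a$
is replaced by $a_i$.
\item If $x\le a$ and $x\off a_i$, then $x\le a_j$.
\end{enumerate}
Indeed, (R4) follows from (R1) and (R2), and in (R5) we have
$x=x-a_i\le a-a_i=a_j$.

\subsection{Local finiteness}

We write $\langle X\rangle$ for the sub-CBS generated by $X$.

\begin{theorem}[Diego, McKay~\cite{Die66,McK68}]\label{thm:lf}
If $X$ is a finite subset of a CBS, then $\langle X\rangle$ is finite.
\end{theorem}

\subsection{Finite CBSes}

The downsets of a finite poset $P$ form a CBS $\D(P)$, with union as join and
$s-t=\dn(s\setminus t)$. Here $s\off t$ holds iff $t$ contains no maximal point
of $s$. The next two lemmas are a convenient form of Birkhoff's representation;
see also~\cite{Koh81}.

\begin{definition}
An ordered pair $(x,y)$ in a CBS is \emph{decided} if $x\le y$ or $x\off y$. A
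\emph{basis} is a finite set of nonzero elements in which every ordered pair is
decided.
\end{definition}

For $x\ne0$ the two alternatives exclude each other.

\begin{lemma}\label{lem:basis}
Let $X$ be a basis. Then $s\mapsto\bigvee s$ is an isomorphism
$\D(X)\to\langle X\rangle$. If $L$ is a CBS, every map
$f:X\to L\setminus\{0\}$ preserving $\le$ and $\off$ extends to an embedding
$\langle X\rangle\to L$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $s,t\in\D(X)$. Then $x-\bigvee t$ equals $0$ if $x\in t$, and
equals $x$ otherwise, by (R3). So $\bigvee t$ determines $t$, and
$\bigvee s-\bigvee t=\bigvee(s\setminus t)=\bigvee(s-t)$. Joins and $0$ are
clearly preserved, which proves the first claim. For the second, $f(X)$ is a
basis and $f:X\to f(X)$ is an order isomorphism. Apply the first claim to $X$
and to $f(X)$.
\end{proof}

For a finite CBS $A$, let $J(A)$ be the set of its join-irreducibles, that is,
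of the nonzero elements that are not joins of two smaller ones. Every element of
$A$ is a join of members of $J(A)$.

\begin{lemma}\label{lem:decided}
Let $A$ be a finite sub-CBS of $C$, $x\in J(A)$ and $y\in C$. If $x|y\in A$,
then $(x,y)$ is decided. In particular $J(A)$ is a basis, and
$A\cong\D(J(A))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:part}, $x-y$ also lies in $A$, and $x=(x|y)\vee(x-y)$. Hence
$x=x|y\le y$ or $x=x-y$.
\end{proof}

\subsection{Existentially closed CBSes}

A CBS $L$ is \emph{existentially closed} if each existential sentence with
parameters in $L$ that holds in some CBS extending $L$ already holds in $L$. An
extension $T^*$ of the theory of CBSes is its \emph{model completion} if, for
every CBS $A$, the union of $T^*$ and the diagram of $A$ is consistent and
complete. From model theory we use only compactness and the back-and-forth
method; see~\cite{CK90}.

\section{Minimal finite extensions}\label{sec:min}

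A finite CBS grows either by acquiring a join-irreducible or by having one split
in two. These are the two kinds of minimal extension of~\cite{CG17}. We obtain
them directly from a minimal new element, in the spirit of the analysis of
primitive extensions in~\cite[Section~3]{DJ18}.

\begin{lemma}\label{lem:step}
Let $A\subsetneq C$ be finite CBSes and $X=J(A)$. Then one of the following
holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is $p\in C\setminus A$ such that $X\cup\{p\}$ is a basis.
\item There are $g\in X$ and $p_1,p_2\in C\setminus A$ such that
$g=p_1\oplus p_2$ and $(X\setminus\{g\})\cup\{p_1,p_2\}$ is a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be minimal in $C\setminus A$. Everything strictly below $p$ is in $A$,
so $p\in J(C)$, and $(p,y)$ is decided for all $y\in C$. For $x\in X$ we have
$x|p\le p$, so Lemma~\ref{lem:decided} gives
\begin{equation}\label{eq:alt}
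x|p=p\quad\text{or}\quad(x,p)\text{ is decided.}
\end{equation}
If (1) fails for $p$, there is therefore $g\in X$ with $g|p=p$. Put $p_1=p$ and
$p_2=g-p$. Then $g-p_2=p_1$, so $p_2\notin A$ and $g=p_1\oplus p_2$.

The pairs $(p_i,p_j)$ are decided. Let $x\in X\setminus\{g\}$. By (R4), the
pairs $(p_i,x)$ are decided because $(g,x)$ is, and the pairs $(x,p_i)$ are
decided if $x\off g$. It remains to consider $(x,p_i)$ for $x<g$. Then
$g\off x$, so $p\off x$ and $p\nleq x$. Thus $x|p\ne p$, and~\eqref{eq:alt}
leaves two possibilities. If $x\off p_1$, then $x\le p_2$ by (R5). If $x<p_1$,
then $x|p_2\le x<p$, so $x|p_2\in A$ and $(x,p_2)$ is decided by
Lemma~\ref{lem:decided}.
\end{proof}

\section{Axioms}\label{sec:axioms}

For each axiom we first construct witnesses in a finite extension. We then
derive a stronger form of the axiom, which handles finitely many constraints at
once.

\subsection{Splitting axiom}

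In the reversed order the axiom reads as follows.

\medskip
\noindent\textbf{[Splitting]} If $b_1\vee b_2\ll a\ne0$, then
$a=a_1\oplus a_2$ for some $a_1\ge b_1$ and $a_2\ge b_2$ such that
\[
b_1-a_2=b_1-b_2,\qquad b_2-a_1=b_2-b_1 .
\]

\begin{lemma}[cf.~{\cite[Theorem~4.2]{CG17}}]\label{lem:extS}
Every instance of Splitting with parameters in a finite CBS has witnesses in a
finite extension.
\end{lemma}

\begin{proof}
Let the CBS be $\D(Q)$. The set $M$ of maximal points of $a$ is nonempty and
disjoint from $b_1\cup b_2$. Order $\{0,1,2\}$ by $0<1$ and $0<2$ only, and give
\[
P=\bigl((b_1\cap b_2)\times\{0\}\bigr)\cup
  \bigl((Q\setminus b_2)\times\{1\}\bigr)\cup
  \bigl((Q\setminus b_1)\times\{2\}\bigr)
\]
the product order. The projection $\pi:P\to Q$ is monotone and onto. If
$(q,j)\in P$ and $q\le r$, then some preimage of $r$ lies above $(q,j)$: take
any preimage if $j=0$, and $(r,j)$ otherwise. So $\pi^{-1}$ commutes with $\dn$,
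and $s\mapsto\hat s=\pi^{-1}(s)$ embeds $\D(Q)$ in $\D(P)$.

Put $a_i=\dn(M\times\{i\})$. As $\hat a$ is generated by the antichain
$M\times\{1,2\}$, we have $\hat a=a_1\oplus a_2$. Moreover
\[
\hat b_1=\bigl((b_1\cap b_2)\times\{0\}\bigr)\cup
         \bigl((b_1\setminus b_2)\times\{1\}\bigr)\subseteq a_1 .
\]
The first of these two sets is contained in both $a_2$ and $\hat b_2$, and the
second meets neither. Hence $\hat b_1-a_2=\hat b_1-\hat b_2$. The conditions on
$\hat b_2$ are symmetric.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[Separation]\label{lem:sep}
Let $L$ be a CBS satisfying Splitting. Let $c\ll a\ne0$ in $L$, and let
$E_1,E_2\subseteq L$ be finite sets such that
\[
a\off e\off c\quad(e\in E_1\cup E_2),\qquad
e_1\off e_2\off e_1\quad(e_1\in E_1,\ e_2\in E_2).
\]
Then $a=a_1\oplus a_2$ for some $a_1,a_2\ge c$ such that $e\off a_i$ for all
$e\in E_i$ and $i=1,2$.
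\end{lemma}

\begin{proof}
An empty $E_i$ may be replaced by $\{0\}$, so assume both sets are nonempty. We
use induction on $\#E_1+\#E_2$, for all $a$ simultaneously.

Suppose first that $E_1=\{e_1\}$ and $E_2=\{e_2\}$. Put
\[
f_i=e_i|a,\qquad b_1=c\vee f_2,\qquad b_2=c\vee f_1 .
\]
Since $f_i\le a$ and $a\off e_i\ge f_i$, we have $b_1\vee b_2\ll a$. Let
$a=a_1\oplus a_2$ be given by Splitting, so that $c\le b_i\le a_i$. From
$e_1\off c\vee e_2\ge b_1$ and (R2) we get $f_1\off b_1$. Therefore
\[
f_1-a_1=b_2-a_1=b_2-b_1=f_1-b_1=f_1 ,
\]
that is, $f_1\off a_1$. Also $(e_1-a)\off a\ge a_1$. As $e_1=f_1\vee(e_1-a)$, we
conclude that $e_1\off a_1$. By symmetry $e_2\off a_2$.

Otherwise we may assume that $E_1=E'\cup E''$ with $E',E''$ nonempty proper
subsets. The induction hypothesis for $(a,E',E_2)$ gives $a=u\oplus v$. By (R4)
and $c\le u$, the element $u$ satisfies all our assumptions on $a$. So the
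induction hypothesis for $(u,E'',E_2)$ gives $u=a_1\oplus w$. Put
$a_2=w\vee v$. We have $a_1\off w\off a_1$, and (R4) turns $u\off v\off u$ into
$a_1\off v\off a_1$. Hence $a=a_1\oplus a_2$, and both pieces lie above $c$.
Finally, $e\off u\ge a_1$ for $e\in E'$ and $e\off a_1$ for $e\in E''$, while
$e\off v$ and $e\off w$ give $e\off a_2$ for $e\in E_2$.
\end{proof}

\subsection{Density axioms}

In the reversed order these axioms read as follows.

\medskip
\noindent\textbf{[Density 1]} Given $c$, some $b\ne0$ satisfies $c\ll b$.

\medskip
\noindent\textbf{[Density 2]} If $c\ll a_i\ne0$ and $a_i\off d$ for $i=1,2$,
then some $b\ne0$ satisfies $c\ll b$, $b\ll a_1$, $b\ll a_2$ and $b\off d$.

\begin{lemma}[cf.~{\cite[Theorems~4.7 and~4.8]{CG17}}]\label{lem:extD}
Every instance of Density 1 or Density 2 with parameters in a finite CBS has a
witness in a finite extension.
\end{lemma}

\begin{proof}
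Let the CBS be $\D(Q)$. If $Q$ is a subposet of a finite poset $P$, then
Lemma~\ref{lem:basis}, applied to principal downsets, shows that
$s\mapsto\hat s=\dn_P\,s$ embeds $\D(Q)$ in $\D(P)$. For Density 1, add a top
point to $Q$ and take $b=P$.

For Density 2, the upset $U=Q\setminus(c\cup d)$ contains all maximal points of
$a_1$ and of $a_2$. Form $P$ by adding a point $*$ and a point $q^*$ for each
$q\in c$. The new strict inequalities are
\[
*<u\quad(u\in U),\qquad r<q^*\quad(r\in Q,\ r\le q),\qquad
q^*<u\quad(u\in U,\ q<u).
\]
Since $U$ is an upset disjoint from the downset $c$, this is a partial order, in
which the new points form an antichain. Let $b\ne0$ be the downset they
generate; then $b\cap Q=c$. No new point lies below a point of $c\cup d$, so
$\hat c\ll b$ and $b\off\hat d$. Because $c\subseteq a_i\ne\emptyset$, each new
point lies below a maximal point of $a_i$. None of these maximal points is in
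$b$, so $b\ll\hat a_i$.
\end{proof}

\begin{lemma}\label{lem:dens}
Let $L$ be a CBS satisfying the three axioms. Let $c\in L$, and let
$U,E\subseteq L$ be finite sets such that
\[
c\ll u\ne0\quad(u\in U),\qquad e\off c\quad(e\in E),\qquad
u\off e\quad(u\in U,\ e\in E).
\]
Then some $q\ne0$ satisfies $c\ll q$, $q\ll u$ for all $u\in U$, and
$q\off e\off q$ for all $e\in E$.
\end{lemma}

\begin{proof}
Let $d=\bigvee E$ and $U=\{u_1,\dots,u_n\}$, where $n\ge0$. Density 1, applied
to $c\vee d$, gives $b_0\ne0$ with $c\ll b_0\off d$. For $k=1,\dots,n$,
Density 2 gives $b_k\ne0$ with $c\ll b_k\off d$, $b_k\ll b_{k-1}$ and
$b_k\ll u_k$. Then $b_n\le b_k\ll u_k$ for all $k\ge1$. Now apply
Lemma~\ref{lem:sep} with $a=b_n$, $E_1=E$ and $E_2=\emptyset$, and let $q$ be
the first piece. We have $c\le q\le b_n$ and $e\off q$ for $e\in E$, while
$q\off c$ and $q\off e$ follow from (R4).
\end{proof}

\subsection{Proof of the main result}

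Let $T^*$ be the theory of CBSes together with the three axioms.

\begin{theorem}\label{thm:embed}
Let $L\models T^*$ and let $A\subseteq C$ be finite CBSes. Every embedding
$A\to L$ extends to an embedding $C\to L$.
\end{theorem}

\begin{proof}
Identify $A$ with its image and assume $A\ne C$. By induction on
$\#(C\setminus A)$, it suffices to extend the embedding to some strictly larger
sub-CBS of $C$. We take the one generated by the basis of Lemma~\ref{lem:step},
whose notation we keep. Relations among elements of $A$ mean the same in $C$ and
in $L$, so we may check them in $C$.

\medskip
\noindent\emph{Case \textup{(1)}.} Divide $X$ into the sets $D$, $U$ and $E$ of
elements that are respectively below $p$, above $p$ and incomparable with $p$.
Put $c=\bigvee D$. Since $X\cup\{p\}$ is a basis,
\begin{equation}\label{eq:type}
c\ll p,\qquad p\ll u\quad(u\in U),\qquad p\off e\off p\quad(e\in E).
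\end{equation}
Hence $c\ll u$ and $e\off c$. Also $u\off e$, since $u\le e$ would give
$p\le e$. Lemma~\ref{lem:dens} provides a nonzero $q\in L$
satisfying~\eqref{eq:type} in place of $p$. The map fixing $X$ and sending $p$
to $q$ thus preserves $\le$ and $\off$, and Lemma~\ref{lem:basis} extends it to
the required embedding.

\medskip
\noindent\emph{Case \textup{(2)}.} Throughout, $\{i,j\}=\{1,2\}$. Put
\[
D=\{x\in X: x<g\},\qquad E_i=\{x\in D: x\off p_i\},\qquad
c=\bigvee\bigl(D\setminus(E_1\cup E_2)\bigr).
\]
We have $g\off x$ for all $x\in D$, and so $c\ll g$. The element $c$ lies below
$p_i$, and by (R5) so does every member of $E_j$. Hence each $e\in E_i$
satisfies $e\off c$ and $e\off e'$ for all $e'\in E_j$. By Lemma~\ref{lem:sep}
we can write $g=q_1\oplus q_2$ in $L$, with $c\le q_i$ and $e\off q_i$ for
$e\in E_i$.

We claim that the map fixing $X\setminus\{g\}$ and sending $p_i$ to $q_i$
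preserves $\le$ and $\off$. This is clear for the pairs $(p_i,p_j)$. Let
$x\in X\setminus\{g\}$. By (R4), both $(p_i,x)$ and $(q_i,x)$ inherit the
relation that holds for $(g,x)$. If $x\notin D$, then $x\off g$, so $x\off p_i$
and $x\off q_i$. If $x\in E_i$, then again $x\off p_i$ and $x\off q_i$. If
$x\in D\setminus E_i$, then $x\le p_i$, and $x\le q_i$ because either $x\le c$,
or $x\in E_j$ and (R5) applies. This proves the claim. The embedding given by
Lemma~\ref{lem:basis} also fixes $g=p_1\vee p_2$, so it fixes $A$.
\end{proof}

\begin{proposition}\label{prop:cons}
Every CBS embeds in a model of $T^*$.
\end{proposition}

\begin{proof}
Let $A_0$ be a finite CBS. Given a finite $A_n$, finitely many applications of
Lemmas~\ref{lem:extS} and~\ref{lem:extD} yield a finite $A_{n+1}\supseteq A_n$
with witnesses for all instances of the axioms whose parameters lie in $A_n$.
The conditions on parameters and witnesses are quantifier-free, so
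$\bigcup_n A_n\models T^*$. For an arbitrary CBS $A$, each finite part of its
diagram holds in a finite sub-CBS, by Theorem~\ref{thm:lf}. By compactness the
whole diagram is consistent with $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L,L'\models T^*$. By Theorems~\ref{thm:lf} and~\ref{thm:embed}, an
isomorphism between finite sub-CBSes of $L$ and $L'$ extends to another such
isomorphism whose domain, or whose range, contains any prescribed element. These
isomorphisms thus form a back-and-forth system, and so they preserve all
first-order formulas. If $A$ is a common sub-CBS of $L$ and $L'$, it follows
that $L$ and $L'$ satisfy the same sentences with parameters in $A$, since
finitely many parameters generate a finite sub-CBS. So $T^*$ together with the
diagram of $A$ is complete. It is consistent by Proposition~\ref{prop:cons}.
Hence $T^*$ is the model completion.

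An existentially closed CBS has an extension satisfying $T^*$, and therefore
satisfies the three axioms itself, as they are $\forall\exists$ sentences.
Conversely, let $L\models T^*$, and suppose that a quantifier-free formula with
parameters $\bar a$ from $L$ has a solution $\bar b$ in some extension.
Theorem~\ref{thm:embed} embeds the finite CBS $\langle\bar a,\bar b\rangle$ in
$L$ over $\langle\bar a\rangle$, and the image of $\bar b$ is a solution in $L$.
\end{proof}

\section{Properties of existentially closed CBSes}\label{sec:prop}

We end by recovering the remaining structural results of~\cite{CG17}, the first
of which serves there as an ingredient of the proof.

\begin{corollary}
CBSes have the amalgamation property.
\end{corollary}

\begin{proof}
Two extensions of a CBS $A$ embed in models of $T^*$. These models are
elementarily equivalent over $A$, so by compactness they embed over $A$ in a
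common model.
\end{proof}

\begin{proposition}
An existentially closed CBS has no greatest element and no join-irreducible
element, and no two incomparable elements of it have a meet.
\end{proposition}

\begin{proof}
Density 1 gives an element strictly above any given one. Splitting with
$b_1=b_2=0$ writes any nonzero element as a join of two smaller ones. Finally,
let $a,b$ be incomparable and $c\le a,b$. Then $a-b$ and $b-a$ are nonzero,
$(a-b)\off c$ and $(b-a)\off c$. Density 2, applied to $(0,a-b,b-a,c)$, gives a
nonzero $x\le a,b$ with $x\off c$. Thus $x\nleq c$, and $c$ is not the greatest
lower bound of $a$ and $b$.
\end{proof}

\end{document}
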